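# An elementary proof of the Creutzig–Gao–Linshaw commutant theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Gao and Linshaw proved that the commutant of $V_{-n}(\mathfrak{sl}_n)\otimes V_{-n}(\mathfrak{sl}_n)$ in the $\beta\gamma$ system on $n\times n$ matrices is freely generated by $n+1$ fields. We prove this using only Wick's theorem, the Cauchy–Binet formula and a companion matrix. They also assert that this algebra equals the commutant of affine $\mathfrak{psl}(n|n)$ in the $bc\beta\gamma$ system. That assertion is false. Our argument determines the second commutant as well: it has exactly $n$ further free generators, all odd.

## 1. Results and previous work

Fix $n\ge2$. Let $\mathcal W$ be the $bc\beta\gamma$ system generated by the entries of even $n\times n$ matrices $\beta,\gamma$ and odd $n\times n$ matrices $b,c$, with

$$Y(\beta_{ij},z)Y(\gamma_{kl},w)\sim\frac{\delta_{il}\delta_{jk}}{z-w},\qquad Y(b_{ij},z)Y(c_{kl},w)\sim\frac{\delta_{il}\delta_{jk}}{z-w}.$$

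Let $\mathcal S\subset\mathcal W$ be generated by $\beta,\gamma$. All free fields have weight $1/2$. Our $\gamma$ and $b$ are the transposes of those in [CGL], so the currents of [CGL, §4] become the normally ordered matrix products

$$
\begin{gathered}
B_+=-\beta\gamma,\qquad B_-=\gamma\beta,\\
E_+=B_++cb,\qquad E_-=B_-+bc,\qquad F_-=-b,\qquad F_+=-B_+c-cB_--cbc.
\end{gathered}\tag{1}
$$

The traceless parts of $B_\pm$ generate the image $\mathcal B\subset\mathcal S$ of $V_{-n}(\mathfrak{sl}_n)^{\otimes2}$. The entries of $F_\pm$ and the traceless parts of $E_\pm$ generate the image $\mathcal A\subset\mathcal W$ of $V_0(\mathfrak{psl}(n|n))$. Put

$$\mathcal C=\operatorname{Com}(\mathcal B,\mathcal S),\qquad D=\det\beta,\qquad D'=\det\gamma,$$

$$A_0=D,\qquad A_k=\frac{D_{(n-1-k)}D'}{(n-k)!}\quad(1\le k\le n-1),\qquad A_n=D'.$$

These elements have weights $n/2,1,2,\dots,n-1,n/2$. As in [CGL], let $C_1=\operatorname{tr}(\beta\gamma)$. For $k\ge2$, let $C_k$ be the image of the weight $k$ generator of the centre of one copy of $V_{-n}(\mathfrak{sl}_n)$.

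A set *freely generates* a vertex superalgebra if the ordered, normally ordered monomials in its elements and their derivatives, with no repeated odd factor, form a basis.

**Theorem 1** ([CGL, Theorem 7.3], with an additional set of generators). *For every $n\ge2$, the algebra $\mathcal C$ is freely generated by $D,D',C_1,\dots,C_{n-1}$. It is also freely generated by $A_0,\dots,A_n$.*

The abstract of [CGL] states this result for $\operatorname{Com}(\mathcal A,\mathcal W)$. It relies on [CGL, Lemma 4.1], which asserts that $\operatorname{Com}(\mathcal A,\mathcal W)$ is purely bosonic and equals $\mathcal C$. That lemma is false, and the correct statement is as follows.

**Theorem 2.** *The odd element $Q=\operatorname{tr}(\beta b)$ lies in $\operatorname{Com}(\mathcal A,\mathcal W)$. Put $d=Q_{(0)}$. Then $\operatorname{Com}(\mathcal A,\mathcal W)$ is freely generated by the even elements $A_0,\dots,A_n$ and the odd elements $dA_1=Q,\ dA_2,\dots,dA_n$. Its part of fermionic charge zero is $\mathcal C$.*

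### Previous work

The proof of Theorem 1 in [CGL] passes to leading terms, following [LL, LSS2], and then uses three substantial results:

1. Weyl's first fundamental theorem and $GL_n\times GL_n$ duality give the classical invariants.
2. A theorem of Linshaw, Schwarz and Song [LSS1], proved with Luna's slice theorem, gives the invariants of the arc space.
3. The Feigin–Frenkel theorem [FF] lifts these invariants to the commutant.

Later, Linshaw and Song [LS] treated more general cosets using their standard monomial theory for arc spaces. They also proved the conjecture of [CGL] that $\mathcal C$ is the Feigin–Semikhatov algebra $\mathcal W_n^{(2)}$ at critical level. We neither use nor reprove that identification. I know of no earlier elementary proof of Theorem 1, and of no earlier correction of [CGL, Lemma 4.1].

### What is new

We use none of the three results above. A single formula for the operator product of the two determinants replaces the third (Lemma 3). Restriction to companion matrices, together with a look at the lowest Taylor term at one point, replaces the first two (Lemma 4). The Feigin–Frenkel centre appears only in the definition of the $C_k$, and we pass from the $A_k$ to the $C_k$ by a triangular substitution. Theorem 2 is new.

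Several ingredients have precedents. Restriction to a slice is Kostant's idea [K], and for jets of the adjoint representation see [RT, EF]. The calculation in Lemma 3 is of the type used for Cayley's identity. That the two charged fields generate the others is familiar for $\mathcal W_n^{(2)}$ [FS], and the first two poles of formula (6) appear in [CGL]. The $d$-exactness of the currents, formula (7), was observed for $n=4$ in [CGL2, §3.3].

## 2. Free fields and leading terms

Let $T$ be the translation operator, and write $a^{(m)}=T^ma/m!$. As a vector space, $\mathcal W$ is the polynomial superalgebra in the entries of $\beta^{(m)},\gamma^{(m)},b^{(m)},c^{(m)}$ for $m\ge0$. Juxtaposition denotes the product in this algebra, which agrees with the notation in (1). Give every variable degree one. Then $T$ is a derivation that preserves degree.

Write $\beta(t)=\sum_{m\ge0}\beta^{(m)}t^m$, and similarly for $\gamma,b,c$. The generating fields are

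$$
\begin{aligned}
Y(\beta_{ij},z)&=\beta_{ij}(z)+\sum_{m\ge0} z^{-m-1}\frac{\partial}{\partial\gamma_{ji}^{(m)}},&
Y(\gamma_{ij},z)&=\gamma_{ij}(z)-\sum_{m\ge0} z^{-m-1}\frac{\partial}{\partial\beta_{ji}^{(m)}},\\
Y(b_{ij},z)&=b_{ij}(z)+\sum_{m\ge0} z^{-m-1}\frac{\partial}{\partial c_{ji}^{(m)}},&
Y(c_{ij},z)&=c_{ij}(z)+\sum_{m\ge0} z^{-m-1}\frac{\partial}{\partial b_{ji}^{(m)}}.
\end{aligned}\tag{2}
$$

The field $Y(a,z)=\sum_r a_{(r)}z^{-r-1}$ of a polynomial $a$ is obtained by substituting these fields and their divided $z$-derivatives into $a$, with all partial derivatives placed on the right. This is Wick's theorem. If $a$ is homogeneous of degree $e$, a term of $Y(a,z)$ with $j$ partial derivatives changes degree by $e-2j$.

Let $\operatorname{lt}(a)$ be the homogeneous component of $a$ of highest degree. The term of $a_{(-1)}$ with no partial derivative is multiplication by $a$. Hence

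$$\operatorname{lt}(a_{(-1)}a')=\operatorname{lt}(a)\operatorname{lt}(a')\quad\text{whenever the right side is nonzero.}\tag{3}$$

For $r\ge0$, every term of $a_{(r)}$ contains a partial derivative. The terms containing exactly one form a derivation, which we call the *first-order part* of $a_{(r)}$. For homogeneous $a$, comparison of top degrees gives

$$a_{(r)}\omega=0\quad\Longrightarrow\quad\text{the first-order part of }a_{(r)}\text{ kills }\operatorname{lt}(\omega).\tag{4}$$

The algebra $\mathcal C$ is the common kernel in $\mathcal S$ of the modes $J_{(r)}$, $r\ge0$, of the currents $J=\operatorname{tr}(\xi B_++\eta B_-)$ with $\xi,\eta\in\mathfrak{sl}_n$. By (2), the first-order part of $J_{(r)}$ is the derivation

$$\delta_{\xi,\eta,r}:\qquad \beta(t)\mapsto t^r\bigl(\xi\beta(t)-\beta(t)\eta\bigr),\qquad \gamma(t)\mapsto t^r\bigl(\eta\gamma(t)-\gamma(t)\xi\bigr).\tag{5}$$

Each remaining term of $J_{(r)}$ differentiates once in a $\beta$-variable and once in a $\gamma$-variable.

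## 3. Proof of Theorem 1

Let $e_k(X)$ be the sum of the principal $k\times k$ minors of $X$, with $e_0=1$. Put

$$f_0=\det\beta,\qquad f_k=e_k(\beta\gamma)=e_k(\gamma\beta)\quad(1\le k\le n-1),\qquad f_n=\det\gamma.$$

**Lemma 3.** *For $0\le k\le n$, we have $A_k\in\mathcal C$ and $\operatorname{lt}(A_k)=f_k$.*

*Proof.* The derivations (5) kill $D$ and $D'$, because $\xi$ and $\eta$ are traceless. The remaining terms of $J_{(r)}$ kill them too, because $D$ contains no $\gamma$ and $D'$ contains no $\beta$. Thus $D,D'\in\mathcal C$. Since $\mathcal C$ is a vertex subalgebra, every $A_k$ lies in $\mathcal C$.

Expand both determinants. The field $Y(\beta_{i\sigma(i)},z)$ differentiates only in column $i$ of $\gamma$, so

$$Y(D,z)D'=\sum_{\sigma,\tau\in S_n}\operatorname{sgn}(\sigma\tau)\prod_{i=1}^n\Bigl(\beta_{i\sigma(i)}(z)\,\gamma_{\tau(i)i}+z^{-1}\delta_{\sigma(i),\tau(i)}\Bigr).$$

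Choose the first summand for $i$ in a set $K$ of size $k$, and the second for $i\notin K$. A nonzero term requires $\sigma=\tau$ outside $K$, and hence $\sigma(K)=\tau(K)=:K'$. For fixed $K,K'$ there are $(n-k)!$ choices of the common restriction outside $K$. Each contributes $z^{k-n}\det\beta(z)_{K,K'}\det\gamma_{K',K}$. By Cauchy–Binet,

$$Y(D,z)D'=\sum_{k=0}^n(n-k)!\;z^{k-n}\,e_k\bigl(\beta(z)\gamma\bigr).\tag{6}$$

The coefficient of $z^{k-n}$ is $D_{(n-1-k)}D'$. It equals $(n-k)!\,e_k(\beta\gamma)$ plus terms of degree $2j$ coming from the summands with $j<k$. ∎

Let $\varepsilon_{ij}$ be the matrix units, and let $N=\sum_{i<n}\varepsilon_{i+1,i}$. Take new variables $u_k^{(m)}$ for $0\le k\le n$ and $m\ge0$, and put $u_k(t)=\sum_m u_k^{(m)}t^m$. Define a ring homomorphism $\rho:\mathcal S\to\mathbb C[u_k^{(m)}]$ by

$$\beta(t)\mapsto\operatorname{diag}\bigl(1,\dots,1,u_0(t)\bigr),\qquad \gamma(t)\mapsto N+\sum_{k=1}^n(-1)^{k-1}u_k(t)\,\varepsilon_{1k}.$$

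**Lemma 4.**

(a) *$\rho(f_k^{(m)})=u_k^{(m)}$ for all $k,m$.*

(b) *If $f\in\mathcal S$ is killed by $\rho$ and by all the derivations (5), then $f=0$.*

*Proof.* (a) We have $\sum_m f_k^{(m)}t^m=f_k(\beta(t),\gamma(t))$. The image of $\beta(t)$ has determinant $u_0(t)$. The image of $\gamma(t)$ is the companion matrix with $e_k=u_k(t)$ for $1\le k\le n$. The image of $\gamma(t)\beta(t)$ is the same matrix with $u_n(t)$ replaced by $u_0(t)u_n(t)$. This proves (a).

(b) Let $M$ be the space of complex $n\times n$ matrices, and let $R\subset M$ consist of those supported in the first row. The map $\rho$ is restriction to the affine subspace $(I,N)+L$ of $M\times M$, where $L=\mathbb C\varepsilon_{nn}\times R$.

For $i<n$ we have $[N,\varepsilon_{ij}]=\varepsilon_{i+1,j}-\varepsilon_{i,j-1}$, where $\varepsilon_{i,0}=0$. Induction on the row therefore gives

$$M=R+[M,N]=R+[\mathfrak{sl}_n,N].$$

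Consider the space of values of the vector fields (5), for $r=0$, at the point $(I,N)$:

$$O=\{(\xi-\eta,\ \eta N-N\xi):\xi,\eta\in\mathfrak{sl}_n\}.$$

Taking $\xi=\eta$ shows that $O+L$ contains $0\times M$. The first components of $O+L$ fill $\mathfrak{sl}_n+\mathbb C\varepsilon_{nn}=M$. Thus $O+L=M\times M$.

Extend a basis $\{l_k\}$ of $L$ to a basis of $M\times M$ by vectors $o_\alpha\in O$, and write

$$(\beta(t),\gamma(t))=(I,N)+\sum_\alpha x_\alpha(t)\,o_\alpha+\sum_k y_k(t)\,l_k.$$

The coefficients $x_\alpha^{(m)},y_k^{(m)}$ are new polynomial coordinates on $\mathcal S$. The condition $\rho(f)=0$ says that $f|_{x=0}=0$. If $o_\alpha$ comes from the pair $(\xi,\eta)$, then (5) reads

$$\delta_{\xi,\eta,r}=\frac{\partial}{\partial x_\alpha^{(r)}}+(\text{a derivation preserving total degree in }x,y).$$

Suppose $f\ne0$, and let $g$ be its nonzero homogeneous component of lowest degree in $x,y$. The lowest terms of the equations $\delta_{\xi,\eta,r}f=0$ give $\partial g/\partial x_\alpha^{(r)}=0$ for all $\alpha,r$. Hence $g=g|_{x=0}=0$, a contradiction. ∎

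**The $A_k$ generate freely.** Order the variables $u_k^{(m)}$. For a monomial $\mu$ in them, let $A_\mu\in\mathcal C$ be the corresponding normally ordered monomial in the $A_k^{(m)}$. By (3), Lemma 3 and Lemma 4(a),

$$\rho(\operatorname{lt}A_\mu)=\mu.$$

So the $\operatorname{lt}A_\mu$ are linearly independent, and therefore so are the $A_\mu$.

Let $0\ne\omega\in\mathcal C$, and write $\rho(\operatorname{lt}\omega)=\sum\lambda_\mu\mu$. The polynomial $\operatorname{lt}\omega-\sum\lambda_\mu\operatorname{lt}A_\mu$ is killed by $\rho$. By (4), it is also killed by the derivations (5). It is therefore zero by Lemma 4(b). By linear independence, only $A_\mu$ of the same degree as $\omega$ occur in the sum. Hence $\omega-\sum\lambda_\mu A_\mu$ is an element of $\mathcal C$ of smaller degree. By induction on degree, the $A_\mu$ span $\mathcal C$.

**Passing to the $C_k$.** Formula (6) gives $C_1=A_1$. Let $2\le k\le n-1$. The element $C_k$ is central in one of two commuting affine algebras, so it lies in $\mathcal C$. By definition, it comes from a vector whose PBW symbol is the degree $k$ basic invariant of $\mathfrak{sl}_n$. This symbol is a nonzero multiple of $e_k$ plus a polynomial in $e_2,\dots,e_{k-1}$.

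By (3), $\operatorname{lt}C_k$ is, up to sign, this invariant evaluated on the traceless part of $\beta\gamma$. Removing the trace changes $e_k$ by a polynomial in $e_1,\dots,e_{k-1}$. Thus

$$\operatorname{lt}C_k=\kappa_kf_k+(\text{a polynomial in }f_1,\dots,f_{k-1}),\qquad\kappa_k\ne0.$$

This triangular substitution is invertible. So for the normally ordered monomials in $D,C_1,\dots,C_{n-1},D'$ and their derivatives, the images under $\rho\circ\operatorname{lt}$ again form a basis of $\mathbb C[u_k^{(m)}]$. That is all the preceding argument used. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Write $\widetilde{\mathcal C}=\operatorname{Com}(\mathcal A,\mathcal W)$.

**Step 1: $Q\in\widetilde{\mathcal C}$.** By (2), $d=Q_{(0)}$ is the odd derivation

$$\gamma(t)\mapsto b(t),\qquad c(t)\mapsto\beta(t),\qquad \beta(t),\,b(t)\mapsto0.$$

It preserves degree, commutes with $T$, and satisfies $d^2=0$. If $a$ is a polynomial in the undifferentiated variables, (2) shows that the singular part of $Y(Q,z)a$ is

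$$z^{-1}da+z^{-2}\Delta a,\qquad \Delta=\sum_{i,j}\frac{\partial^2}{\partial\gamma_{ji}\,\partial c_{ij}}.$$

From (1),

$$F_-=-d\gamma,\qquad E_+=-d(c\gamma),\qquad E_-=d(\gamma c),\qquad F_+=d(c\gamma c).\tag{7}$$

Hence $d$ kills all these currents. Only $F_+$ has terms containing both $\gamma$ and $c$, and

$$\Delta F_+=\Delta(\beta\gamma c-c\gamma\beta)=n\beta-n\beta=0.$$

So $Q$ has regular operator product with every generator of $\mathcal A$.

**Step 2: the generators lie in $\widetilde{\mathcal C}$.** Since $\operatorname{tr}B_++\operatorname{tr}B_-=0$, we may replace $B_\pm$ by their traceless parts in the formula for $F_+$. Thus $\mathcal A$ lies in the algebra generated by $\mathcal B$, $b$ and $c$, and so $\mathcal C\subset\widetilde{\mathcal C}$. By Step 1, $\widetilde{\mathcal C}$ also contains every $dA_k$.

Take odd variables $v_k^{(m)}$ for $1\le k\le n$ and $m\ge0$. Extend $\rho$ to polynomials in the $\beta$-, $\gamma$- and $b$-variables by

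$$b(t)\mapsto\sum_{k=1}^n(-1)^{k-1}v_k(t)\,\varepsilon_{1k}.$$

Then $\rho$ intertwines $d$ with the derivation that sends $u_k(t)$ to $v_k(t)$ for $k\ge1$ and kills $u_0(t)$ and all $v_k(t)$. By Lemmas 3 and 4(a),

$$\operatorname{lt}(dA_k^{(m)})=df_k^{(m)},\qquad \rho(df_k^{(m)})=v_k^{(m)}\qquad(1\le k\le n).\tag{8}$$

**Step 3: the analogue of Lemma 4(b).** Let $f$ be the leading term of an element of $\widetilde{\mathcal C}$. We apply (4) to each kind of current.

* The currents $F_-$ show that $f$ contains no $c$-variable.
* The currents $\operatorname{tr}(\xi E_++\eta E_-)$ show that $f$ is killed by the derivations (5), extended by $b(t)\mapsto t^r(\eta b(t)-b(t)\xi)$.
* For $\theta\in M$, apply (4) to $\operatorname{tr}(\theta F_+)$ and then set all $c$-variables to zero. This shows that $f$ is killed by the odd derivation

$$\delta'_{\theta,r}:\qquad b(t)\mapsto t^r\bigl(\theta\beta(t)\gamma(t)-\gamma(t)\beta(t)\theta\bigr),\qquad\beta(t),\,\gamma(t)\mapsto0.$$

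We claim that any polynomial $f$ with these three properties and $\rho(f)=0$ is zero.

Since $M=R+[M,N]$, we can choose matrices $\theta_\nu$ such that the $[\theta_\nu,N]$ form a basis of a complement of $R$. Supplement the coordinates $x,y$ of Lemma 4 by odd coordinates $x',y'$ defined by

$$b(t)=\sum_\nu x'_\nu(t)\,[\theta_\nu,N]+\sum_k y'_k(t)\,\varepsilon_{1k}.$$

Now $\rho(f)=0$ says that $f|_{x=x'=0}=0$. Up to terms that do not lower total degree in $x,y,x',y'$, the derivations used in Lemma 4 are still $\partial/\partial x_\alpha^{(r)}$, and $\delta'_{\theta_\nu,r}$ is $\partial/\partial x_\nu'^{(r)}$. So a nonzero lowest component of $f$ would be independent of $x,x'$ and would vanish at $x=x'=0$. This is impossible, which proves the claim.

**Step 4: conclusion.** Let $\mu$ run over the monomial basis of the polynomial superalgebra in the $u_k^{(m)},v_k^{(m)}$. Let $A_\mu$ be the corresponding normally ordered monomial in the $A_k^{(m)},dA_k^{(m)}$. By (3) and (8), $\rho(\operatorname{lt}A_\mu)=\mu$. The induction in §3, with Step 3 in place of Lemma 4(b), shows that the $A_\mu$ form a basis of $\widetilde{\mathcal C}$.

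Give $b$ fermionic charge $-1$ and $c$ charge $1$. The charge of $A_\mu$ is minus its number of odd factors, so the part of charge zero is $\mathcal C$. ∎

## 5. Two remarks

**The error in [CGL, Lemma 4.1].** In the notation of that paper, the last case of the proof asserts that a term $\beta^{n,n-1}\gamma^{n,n-1}W$ cannot cancel. However, the monomial $c^{n,n-1}\beta^{n,n-1}\gamma^{n,n-1}$ that would produce it occurs twice in $F_+^{n,n-1}$, with opposite signs. The results of [CGL] on the Zhu algebra and on modules are proved for $\operatorname{Com}(\mathcal B,\mathcal S)$, and should be read as statements about that algebra.

**The Zhu algebra.** The identification in [CGL, §8] also follows from §3. We use the Zhu algebra twisted by the weight grading, and two standard facts about it (see [DK]). First, $\operatorname{Zhu}(\mathcal S)$ is the Weyl algebra $\mathcal D$ of $M$. Second, the Zhu algebra of a vertex algebra freely generated in positive weights is spanned by ordered monomials in the classes of the generators.

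Put $G=SL_n\times SL_n$. The image of $A_k$ in $\mathcal D$ is $G$-invariant and has Bernstein symbol $f_k$. A $G$-invariant polynomial in the undifferentiated $\beta,\gamma$ is killed by all the derivations (5). By Lemma 4, it is uniquely a polynomial in $f_0,\dots,f_n$. Hence the ordered monomials in the images of the $A_k$ form a basis of $\mathcal D^G$. A spanning set of $\operatorname{Zhu}(\mathcal C)$ thus maps to a basis of $\mathcal D^G$, and so $\operatorname{Zhu}(\mathcal C)\cong\mathcal D^G$.
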